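# A short proof of the conformal Burnside theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolesnikov proved Kac's conjecture that an irreducible subalgebra of the associative conformal algebra $\mathrm{Cend}_N$ is either a left ideal $\mathrm{Cend}_{N,Q}$ with $\det Q\neq0$ or a conjugate of the current algebra. We give a proof of less than two pages that uses only linear algebra and the first facts about simple modules. We then deduce the structure theorem for associative conformal algebras with a finite faithful representation. The same method classifies the irreducible subalgebras in any number of variables, which answers a question of Kolesnikov.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic zero. Tensor products and dimensions are over $k$.

### The theorem

Let $V=k[x]^N$ be the space of polynomial columns. It is the free $k[D]$-module of rank $N$, with $D$ acting as $x$. A *conformal endomorphism* of $V$ is a linear map $a_\lambda\colon V\to V[\lambda]$ satisfying
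$$
a_\lambda\,x=(x+\lambda)\,a_\lambda. \tag{1}
$$
These maps form the associative conformal algebra $\mathrm{Cend}_N$, with operations $(Da)_\lambda=-\lambda a_\lambda$ and $(a_\lambda b)_{\lambda+\mu}=a_\lambda b_\mu$.

A conformal endomorphism is determined by its values on the standard basis. These values form an arbitrary matrix over $k[x,\lambda]$, which we write as $a(x,x+\lambda)$. Thus $\mathrm{Cend}_N=M_N(k[x,y])$, and for $a,b\in\mathrm{Cend}_N$ and $u\in V$,
$$
Da=(x-y)\,a,\qquad
a_\lambda u=a(x,x+\lambda)\,u(x+\lambda),\qquad
a_\lambda b=a(x,x+\lambda)\,b(x+\lambda,y). \tag{2}
$$
In the notation of [3], $x=v$, $y=v-D$, and $a_\lambda b=\sum_n\frac{\lambda^n}{n!}\,a\circ_n b$.

Since $k$ is infinite, the coefficients of a vector-valued polynomial span the same space as its values. So $\lambda$ may be treated either as a variable or as an arbitrary element of $k$.

A *subalgebra* is a subspace $C\subseteq\mathrm{Cend}_N$ closed under $D$ and all products $a_\lambda b$. A *$C$-submodule* of $V$ is a subspace stable under $x$ and all $a_\lambda$ with $a\in C$. The subalgebra is *irreducible* if $0$ and $V$ are the only $C$-submodules. Put
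$$
\mathrm{Cur}_N=M_N(k[x-y]),\qquad
\mathrm{Cend}_{N,Q}=M_N(k[x,y])\,Q(y)\quad\text{for }Q\in M_N(k[y]).
$$
A change of basis $P\in GL_N(k[x])$ replaces $a_\lambda$ by $P^{-1}a_\lambda P$. It induces the automorphism $a\mapsto P(x)^{-1}aP(y)$ of $\mathrm{Cend}_N$, called *conjugation*.

**Theorem A** (Kolesnikov [3, Theorem 5.5.1]). *A subalgebra $C\subseteq\mathrm{Cend}_N$ is irreducible if and only if either $C=\mathrm{Cend}_{N,Q}$ with $\det Q\ne0$, or $C$ is a conjugate of $\mathrm{Cur}_N$.*

### Previous work

Theorem A was conjectured by Kac [2]. Boyallian, Kac and Liberati [1] proved it for $N=1$, for subalgebras finitely generated over $k[D]$, and for subalgebras containing the identity matrix.

The only general proof we know is Kolesnikov's [3]. It passes to the matrix Weyl algebra, shows by a density argument that $\sum_n x^nC=\mathrm{Cend}_{N,Q}$, and then treats three cases.

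- When this sum is direct, the proof uses Gelfand–Kirillov dimension, primeness and chain conditions, and a classification of the automorphisms of the matrix Weyl algebra commuting with a certain derivation. It also uses the Small–Warfield theorem that a finitely generated prime algebra of Gelfand–Kirillov dimension one is finite over its centre.
- When $C\cap xC\neq0$, it reduces to the computation of [1] for $N=1$.
- The remaining case is excluded by a separate argument.

The later papers [4, 5] extend the density step to several variables and to linear algebraic groups. Recent work [6] still refers to [3] for the theorem.

### What is new

Our main contribution is the proof of Theorem A, given in full in Section 2. We forget the action of $x$ and regard $V$ as a module over the operators $a_\lambda$ alone. The key observation is that, for fixed $a$, *the leading coefficients of all the polynomials $a_\lambda u$ lie in one finite-dimensional space*. This gives a simple submodule $U$ with $\operatorname{Hom}(U,V)$ finite-dimensional. An eigenvector argument then shows that either $V=U$ or $V=\bigoplus_i x^iU$. These are the two cases of the theorem.

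The proof needs no Weyl algebra, topology or growth theory, no description of ideals or automorphisms, and no previously known case of the theorem.

The last two sections are applications and are not needed for Theorem A. Section 3 derives the structure theorem of [3]. Section 4 solves the classification problem in several variables, posed as Problem 1 in [4, §5]. That result is new as far as we know.

Some ingredients have precedents. Leading coefficients in $\lambda$ are used in [1, §§1–2]. Our case distinction and the map $\chi$ in Step 2 are module versions of constructions that [3, §§5.1, 5.4] applies to the algebra $C$. Lemma 1 is a standard form of the density argument.

## 2. Proof of Theorem A

**Lemma 1.** *Let $M$ be a simple module over a unital $k$-algebra $R$, with $\dim\operatorname{End}_RM<\infty$. Then $\operatorname{End}_RM=k$. For any vector space $W$, every $R$-submodule of $M\otimes W$ equals $M\otimes F$ for some subspace $F\subseteq W$.*

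*Proof.* The first claim is Schur's lemma. The module $M\otimes W$ is a direct sum of copies of $M$, so every submodule is a sum of images of homomorphisms $M\to M\otimes W$. In a basis of $W$, the components of such a homomorphism are scalars, almost all zero. So it has the form $m\mapsto m\otimes w$. ∎

Let $C$ be irreducible. Let $S\subseteq\operatorname{End}_kV$ be the unital algebra generated by the operators $a_\lambda$ with $a\in C$ and $\lambda\in k$. By (1), irreducibility has two consequences.

**(a)** If $U\subseteq V$ is a nonzero $S$-submodule, then $k[x]U=V$. Indeed, $k[x]U$ is a $C$-submodule.

**(b)** No nonzero $u\in V$ is killed by all the $a_\lambda$ with $a\in C$. Otherwise $xk[x]u$ would be a nonzero proper $C$-submodule. In particular, $C\neq0$.

### Step 1. There is a simple $S$-submodule $U\subseteq V$, and $E=\operatorname{Hom}_S(U,V)$ is finite-dimensional.

Fix a nonzero element $c=\sum_j c_j(x)y^j$ of $C$. Let $L\subseteq V$ be the finite-dimensional space spanned by the columns of the matrices $c_j$. For any $u\in V$ we have $c(x,y)u(y)=\sum_j w_j(x)y^j$ with all $w_j\in L$, and so $c_\lambda u=\sum_j(x+\lambda)^jw_j$. Therefore
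$$
\text{if the polynomial }c_\lambda u\in V[\lambda]\text{ is nonzero, its leading coefficient lies in }L. \tag{3}
$$

Every nonzero $S$-submodule of $V$ contains some $u$ with $c_\lambda u\neq0$, since otherwise (a) and (1) would give $c=0$. It also contains the coefficients of $c_\lambda u$. So by (3) it has nonzero intersection with $L$.

Choose a nonzero $S$-submodule $U'$ with $\dim(U'\cap L)$ minimal, and let $U\subseteq U'$ be the $S$-submodule generated by $U'\cap L$. By minimality, every nonzero submodule of $U$ contains $U'\cap L$. Hence $U$ is simple.

Now fix $u\in U$ with $c_\lambda u\ne0$, and let $w\in U$ be the leading coefficient of $c_\lambda u$. A nonzero $\varphi\in E$ is injective, so $\varphi(w)$ is the leading coefficient of $\varphi(c_\lambda u)=c_\lambda\varphi(u)$. By (3), the map $\varphi\mapsto\varphi(w)$ embeds $E$ in $L$.

### Step 2. Either $V=U$ or $V=\bigoplus_{i\ge0}x^iU$.

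By (a), $V=\sum_i x^iU$. Suppose that this sum is not direct. Put $U_m=U+xU+\dots+x^mU$ and $U_{-1}=0$. These are $S$-submodules by (1).

Let $n\geq1$ be least such that the sum defining $U_n$ is not direct. By (1), the set $\{u\in U: x^nu\in U_{n-1}\}$ is an $S$-submodule. It is nonzero, so it equals $U$. Since $U_{n-1}=U_{n-2}\oplus x^{n-1}U$ and $n\neq0$ in $k$, there is a unique linear map $\chi\colon U\to U$ with
$$
x^nu\equiv n\,x^{n-1}\chi(u)\pmod{U_{n-2}}\qquad(u\in U).
$$
Applying $a_\lambda$ with $a\in C$ and using (1), we get
$$
x^na_\lambda u+n\lambda\,x^{n-1}a_\lambda u\equiv n\,x^{n-1}a_\lambda\chi(u)\pmod{U_{n-2}}.
$$
The first term is congruent to $n\,x^{n-1}\chi(a_\lambda u)$. Hence
$$
a_\lambda\,\chi=(\chi+\lambda)\,a_\lambda\quad\text{on }U. \tag{4}
$$

By (1) and (4), the formula $\varphi\mapsto x\varphi-\varphi\chi$ defines a linear operator on $E$. The space $E$ is finite-dimensional and contains the inclusion map, so this operator has an eigenvector $\varphi\neq0$. Thus $x\varphi=\varphi(\chi+\alpha)$ for some $\alpha\in k$.

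It follows that the nonzero $S$-submodule $\varphi(U)$ is stable under $x$, so $\varphi(U)=V$. Hence $V$ is a simple $S$-module, and $V=U$.

### Step 3. If $V=U$, then $C=\mathrm{Cend}_{N,Q}$ with $\det Q\neq0$.

Identify $\mathrm{Cend}_N$ with $V\otimes k[y]^{1\times N}$, where $u\otimes g$ is the product of the column $u(x)$ and the row $g(y)$. By (2), $a_\lambda(u\otimes g)=(a_\lambda u)\otimes g$. So $C$ is an $S$-submodule of this tensor product. Since $\operatorname{End}_SV=E$, Lemma 1 gives $C=V\otimes F$ for a subspace $F\subseteq k[y]^{1\times N}$.

In particular $C$ is stable under multiplication by $x$. It is also stable under $x-y$, hence under $y$. So $F$ is a $k[y]$-submodule, and it is generated by the rows of some $N\times N$ matrix $Q(y)$. This means that $C=\mathrm{Cend}_{N,Q}$. If $\det Q=0$, then $Q(y)u(y)=0$ for some nonzero $u\in V$, contrary to (b).

### Step 4. If $V=\bigoplus_i x^iU$, then $C$ is a conjugate of $\mathrm{Cur}_N$.

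A $k$-basis of $U$ is a $k[x]$-basis of $V$. After conjugating, we may therefore assume that $U=k^N$. For $a\in C$, the inclusion $a_\lambda U\subseteq U$ says that $a(x,x+\lambda)$ does not depend on $x$. Thus $C\subseteq\mathrm{Cur}_N$.

Let $R$ be the algebra generated by $S$ and $x$. Then $V$ is a simple $R$-module, and restriction to $U$ embeds $\operatorname{End}_RV$ in $E$. The substitution $y=0$ is a bijection
$$
\mathrm{Cur}_N\longrightarrow M_N(k[x])=V\otimes k^{1\times N}.
$$
It commutes with each $a_\lambda$ for $a\in C$, and it turns $D$ into $x$. So the image of $C$ is an $R$-submodule, and by Lemma 1 it equals $V\otimes F$ for some $F\subseteq k^{1\times N}$.

If $u\in k^N$ satisfies $Fu=0$, then $a(x,y)u=a(x-y,0)u=0$ for all $a\in C$, so $u=0$ by (b). Hence $F=k^{1\times N}$ and $C=\mathrm{Cur}_N$.

### The converse

By (2), $\mathrm{Cur}_N$ and $\mathrm{Cend}_{N,Q}$ are subalgebras. They contain $f(y)e_{ij}$ for every matrix unit $e_{ij}$, with $f=1$ and $f=\det Q\neq0$ respectively. If $u\in V$ has a coordinate $u_j\neq0$, then the leading coefficient of
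$$
(f(y)e_{ij})_\lambda u=f(x+\lambda)\,u_j(x+\lambda)\,e_i
$$
is a nonzero scalar multiple of the basis vector $e_i$. So every nonzero submodule contains all the $e_i$ and equals $V$. Conjugation preserves irreducibility, and Theorem A is proved. ∎

## 3. Algebras with a finite faithful representation

Recall that a module over an associative conformal algebra $C$ is a $k[D]$-module $M$ with linear maps $a_\lambda\colon M\to M[\lambda]$, depending linearly on $a\in C$, such that
$$
(Da)_\lambda=-\lambda a_\lambda,\qquad a_\lambda D=(D+\lambda)a_\lambda,\qquad a_\lambda b_\mu=(a_\lambda b)_{\lambda+\mu}.
$$
It is *finite* if it is finitely generated over $k[D]$. For an ideal $I$ of $C$, let $IM$ be the span of all $a_\lambda m$ with $a\in I$, $\lambda\in k$, $m\in M$. This is a submodule.

**Theorem B** (Kolesnikov [3, Theorem 5.5.3]). *Let $C$ be an associative conformal algebra with a finite faithful module. Then $C$ has a largest nilpotent ideal $\mathfrak N$. The quotient $C/\mathfrak N$ is a finite direct sum of simple algebras, each isomorphic to some $\mathrm{Cur}_N$ or to some $\mathrm{Cend}_{N,Q}$ with $\det Q\neq0$.*

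*In particular, a semisimple $C$ is such a direct sum, and a simple $C$ is isomorphic to one of these algebras.*

*Proof.* **The listed algebras are simple.** Write such an algebra as $V\otimes F$, as in Step 3 or Step 4. By Lemma 1, a nonzero ideal has the form $V\otimes F'$ with $0\neq F'\subseteq F$. Choose $g'\in F'$ and $u\in k^N$ with $g'u\neq0$. For every $g\in F$, the ideal contains
$$
(u\otimes g')_0(u\otimes g)=\big((g'(x)u)\,u\big)\otimes g .
$$
(In the case of $\mathrm{Cur}_N$ all these matrices are constant, so the substitution $y=0$ does not affect them.) Thus $F'=F$, and the product is nonzero.

**A finite module $M$ has a finite chain of submodules in which each factor is either killed by $C$, or irreducible and free over $k[D]$.** First, $C$ kills the torsion of any module. Indeed, if $h(D)m=0$ with $h\neq0$, then $h(D+\lambda)\,a_\lambda m=0$. The leading coefficient of $h(D+\lambda)$ in $\lambda$ is a nonzero scalar, so $a_\lambda m=0$.

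Now use induction on the rank of $M$. After factoring out the torsion, we may assume that $M$ is free. If $M$ has a nonzero submodule of smaller rank, apply the induction hypothesis to it and to the quotient. Otherwise every nonzero submodule has a torsion quotient, and so contains $CM$. Then $CM$ is zero or irreducible, and $0\subseteq CM\subseteq M$ is the required chain.

**Conclusion.** Take such a chain in a finite faithful module. Let $V_1,\dots,V_m$ be its free irreducible factors, and let $K_i$ be the kernel of the action on $V_i$. By Theorem A, each $C/K_i$ is one of the listed algebras.

Put $\mathfrak N=\bigcap_iK_i$, with $\mathfrak N=C$ if $m=0$. This ideal kills every factor of the chain, so it is nilpotent by faithfulness. If $I$ is any nilpotent ideal, then $IV_i\neq V_i$, so $IV_i=0$ for every $i$. Hence $I\subseteq\mathfrak N$.

Finally, discard the redundant $K_i$ from the intersection, one at a time. Then each $\bigcap_{j\neq i}K_j$ maps onto a nonzero ideal of $C/K_i$, hence onto $C/K_i$. So the embedding $C/\mathfrak N\to\bigoplus_iC/K_i$ is surjective. ∎

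## 4. Several variables

Now let $x$, $y$ and $\lambda$ be $r$-tuples, with $r\geq1$. Formulas (2), with $D_i=x_i-y_i$, define the algebra $\mathrm{Cend}_N^r=M_N(k[x,y])$ of conformal endomorphisms of $V=k[x]^N$. Subalgebras, irreducibility and conjugation are defined as before, using all the $D_i$ and all the $x_i$. Applying the same invertible linear substitution to $x$, $y$ and $\lambda$ preserves these notions.

For $0\le d\le r$, write $x=(x',x'')$ with $x'=(x_1,\dots,x_d)$, and split $y$ and $\lambda$ in the same way.

**Theorem C.** *Up to linear substitution and conjugation, the irreducible subalgebras of $\mathrm{Cend}_N^r$ are exactly the spaces*
$$
C_{d,F}=\operatorname{span}\{\,u(x',x''-y'')\,g(y')\;:\;u\in V,\ g\in F\,\},
$$
*where $0\le d\le r$ and $F$ is a $k[y']$-submodule of rank $N$ in $k[y']^{1\times N}$.*

For $r=1$, the cases $d=0$ and $d=1$ give $\mathrm{Cur}_N$ and $\mathrm{Cend}_{N,Q}$.

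*Proof.* Leading coefficients are now taken in the lexicographic order.

For $a\in C_{d,F}$, the matrix $a(x,x+\lambda)$ does not involve $x''$. So $C_{d,F}$ is a subalgebra by (2). Since $F$ has rank $N$, there is a polynomial $f\neq0$ such that $C_{d,F}$ contains all $f(y')e_{ij}$. Irreducibility follows as at the end of Section 2.

Conversely, let $C$ be irreducible. Statements (a) and (b) and Step 1 hold with the same proofs, using $x_1k[x]u$ in (b). Take $S$, $U$ and $E$ as there. Since $\operatorname{End}_SU\subseteq E$, Lemma 1 applies to $U$.

**Choice of coordinates.** Call a linear form $\ell(\lambda)$ *inner* if there is a linear map $\chi\colon U\to U$ with $a_\lambda\chi=(\chi+\ell(\lambda))a_\lambda$ for all $a\in C$ and $\lambda\in k^r$. The inner forms make up a vector space. After a linear substitution, it has basis $\lambda_1,\dots,\lambda_d$. Choose corresponding maps $\chi_1,\dots,\chi_d$.

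As in Step 2, the formulas $T_i\varphi=x_i\varphi-\varphi\chi_i$ for $i\le d$ define operators on $E$. Each commutator $[\chi_i,\chi_j]$ commutes with $S$, so it is a scalar. Since $[T_i,T_j]\varphi=-\varphi[\chi_i,\chi_j]$, the operator $[T_i,T_j]$ is also a scalar. Its trace is zero, so it vanishes.

Hence the $T_i$ have a common eigenvector $\varphi$. Replacing $U$ by the isomorphic module $\varphi(U)$, we may assume that $U$ is stable under $x_1,\dots,x_d$. This does not change the inner forms.

For $a\in C$, let $a_\lambda$ act on $k[x'']\otimes U$ by $p\otimes u\mapsto p(x''+\lambda'')\otimes a_\lambda u$.

**Claim.** *Every nonzero subspace $M\subseteq k[x'']\otimes U$ stable under all these operators contains $1\otimes U$.*

Let $n$ be the least total degree in $x''$ of a nonzero element of $M$. Write $k[x'']_n$ for the homogeneous polynomials of degree $n$. The elements of $M$ of degree at most $n$ are determined by their components of degree $n$. These components form a nonzero $S$-submodule of $k[x'']_n\otimes U$, with $S$ acting on $U$ alone. By Lemma 1, this submodule contains $p\otimes U$ for some nonzero $p\in k[x'']_n$. If $n=0$, the claim follows.

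Suppose $n\ge1$. For each $u\in U$, there is a unique element of $M$ of the form
$$
p\otimes u-\psi(u)+(\text{terms of degree}<n-1),\qquad\psi(u)\in k[x'']_{n-1}\otimes U.
$$
By uniqueness, $\psi$ is linear. Applying $a_\lambda$ and comparing components of degree $n-1$ gives
$$
(1\otimes a_\lambda)\psi(u)=\psi(a_\lambda u)+\sum_{i>d}\lambda_i\,\frac{\partial p}{\partial x_i}\otimes a_\lambda u .
$$
In characteristic zero some $\partial p/\partial x_i$ is nonzero. Choose a linear functional $\xi$ on $k[x'']_{n-1}$ that does not vanish on it. Then $\chi=(\xi\otimes1)\psi$ shows that the nonzero form $\sum_{i>d}\xi(\partial p/\partial x_i)\lambda_i$ is inner. This contradicts the choice of coordinates and proves the claim.

**Conclusion.** The multiplication map $k[x'']\otimes U\to V$ commutes with the $a_\lambda$. It is surjective by (a) and injective by the claim. The claim also shows that $V$ is simple over the algebra $R$ generated by $S$ and $x_{d+1},\dots,x_r$. Restriction to $U$ embeds $\operatorname{End}_RV$ in $E$.

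As a $k[x']$-module, $U\cong V/\sum_{i>d}x_iV$ is free of rank $N$, and a $k[x']$-basis of $U$ is a $k[x]$-basis of $V$. After conjugating, we may assume that $U=k[x']^N$. Then $a(x,x+\lambda)$ does not involve $x''$ for any $a\in C$, so
$$
C\subseteq M_N(k[x',y',x''-y'']).
$$
The substitution $y''=0$ maps the right-hand side bijectively onto $V\otimes k[y']^{1\times N}$, and it maps $C$ onto an $R$-submodule. By Lemma 1, this submodule is $V\otimes F$ for some subspace $F$.

For $i\le d$, the space $V\otimes F$ is stable under $x_i$ and $x_i-y_i$, so $F$ is a $k[y']$-submodule. If its rank were less than $N$, some nonzero column $u(y')$ would satisfy $Fu=0$, contrary to (b). Hence $C=C_{d,F}$. ∎
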